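# Coherence and strictification for bicartesian closed categories in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free ∞-category with finite products, finite sums and exponentials on a set is an ordinary category. It is the syntactic category of the simply typed λ-calculus with sums and the empty type, modulo full βη-equality. Coherence also holds for infinitary products and sums, and over any ordinary category of generators. We deduce that bicartesian closed ∞-categories have the same homotopy theory as simplicial categories in which all the structure is strict. In dimension two we obtain coherence and strictification for bicartesian closed bicategories.

## 1. Introduction

### Previous results

Saville [Sav] and Fiore–Saville [FSa] proved that the free cartesian closed bicategory on a set has at most one 2-cell between parallel 1-cells. Extending Power [Pow1], they also proved that every cartesian closed bicategory is biequivalent to a strictly cartesian closed 2-category. The last chapter of [Sav] asks about sum types, higher dimensions up to ∞-categories, and dependent types.

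Uemura [Uem] has since developed normalisation and coherence for ∞-type theories. His method is expected to apply when the equations have a clear computational meaning. Strict presentations of locally cartesian closed ∞-categories and elementary ∞-toposes are the subject of [NU, Che, Mar, Pet]. Those results concern Π-, Σ- and identity types and universes.

The case of finite products and exponentials alone should be regarded as within reach of these methods. To my knowledge, none of this work treats sums with their strict η-law, and coherence with sums was open even for bicategories.

### New results

Throughout, ∞-category means $(\infty,1)$-category, $\mathcal S$ is the ∞-category of spaces, and $C(A,B)$ is a mapping space. Fix an infinite regular cardinal $\kappa$. An ∞-category is **$\kappa$-bcc** if it has $\kappa$-small products, $\kappa$-small sums and exponentials. A $\kappa$-bcc functor is one that preserves them. For $\kappa=\omega$ we say **bcc**, and write $\mathrm{BCC}$ for the ∞-category of small bcc ∞-categories.

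Every small ∞-category $\mathbb B$ generates a free $\kappa$-bcc ∞-category $F_\kappa(\mathbb B)$. This follows from the adjoint functor theorem [NRS]: limits are computed in $\mathrm{Cat}_\infty$, and the Löwenheim–Skolem argument gives a solution set.

**Theorem A (coherence).** *Let $n\ge0$. If the mapping spaces of $\mathbb B$ are $n$-truncated, so are those of $F_\kappa(\mathbb B)$. In particular, the free $\kappa$-bcc ∞-category on an ordinary category is an ordinary category.*

For a set $\mathbb B$, let $\Lambda(\mathbb B)$ be the category of types built from $\mathbb B$ by $1,\times,0,+,\Rightarrow$, with λ-terms modulo βη as morphisms. Classically, this is the free ordinary bcc category. Theorem A therefore gives $F_\omega(\mathbb B)\simeq\Lambda(\mathbb B)$. That is, for every bcc ∞-category $C$, with space of objects $C^\simeq$,
$$\mathrm{BCC}(\Lambda(\mathbb B),C)\simeq (C^\simeq)^{\mathbb B}.\tag{1}$$
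So the ordinary λ-calculus has a fully coherent interpretation in $C$, unique up to contractible choice once the base types are interpreted. This applies to bicartesian closed $(\infty,k)$-categories as well, by discarding the non-invertible cells above dimension one. Corollary 5.2 adds constants of arbitrary types.

Let $\mathbf S$ be the following ordinary category. Its objects are small simplicial categories with chosen finite products, finite sums and exponentials, whose universal properties are *isomorphisms* of simplicial sets. Its morphisms are simplicial functors preserving the choices.

**Theorem B (strictification).** *The derived coherent nerve exhibits $\mathrm{BCC}$ as the localisation of $\mathbf S$ at the Dwyer–Kan equivalences. In particular, every small bcc ∞-category is equivalent to the nerve of a locally Kan object of $\mathbf S$.*

**Theorem C (bicategories).**

1. *The free bicartesian closed bicategory on a set has at most one 2-cell between parallel 1-cells. There is one exactly when the corresponding λ-terms are βη-equal.*
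2. *Every small bicartesian closed bicategory is biequivalent to a 2-category with strict, that is $\mathrm{Cat}$-enriched, finite products, finite sums and exponentials.*

Section 7 shows that coherence fails in every dimension once pullbacks or pushouts are added.

### The idea

Both proofs in [Sav] meet an obstacle at sums. The Yoneda embedding does not preserve them. Normalisation by evaluation for sums uses sheaves on contexts constrained by equations between terms [FSi, ADHS]. In higher dimensions these equations are paths, so showing that the site is an ordinary category is itself a coherence problem.

We let the site be an ∞-category. Each object carries a finite *set* of names, together with homotopical data that give the names values and record case distinctions. The presheaf of names is then set-valued, and normal forms are built from it by operations that preserve truncatedness. Fiore's gluing argument [Fio] makes each mapping space a retract of a space of normal forms. Uniqueness of normal forms is never needed.

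## 2. Making sums stable

Let $C$ be a small $\kappa$-bcc ∞-category. It need not have pullbacks, so we adjoin them. Put
$$\widehat C=\mathrm{Fun}^\times(C,\mathcal S)^{op},$$
where $\mathrm{Fun}^\times$ denotes functors preserving finite products. Embed $C$ by $A\mapsto C(A,-)$. For $Z\in\widehat C$ and $B\in C$, write $[Z,B]=\widehat C(Z,B)=Z(B)$.

We use the following facts from [HTT, §5.5.8]:

- $\widehat C$ is complete, and the embedding preserves finite products.
- $\widehat C$ is generated by $C$ under cosifted limits.
- The functors $[-,B]$ are jointly conservative and send cosifted limits to colimits.

Call $Z$ **good** if $[Z,-]:C\to\mathcal S$ preserves $\kappa$-small products. Objects of $C$ are good. When $\kappa=\omega$ every object is good, and part (d) below can be skipped.

**Lemma 2.1.** *Let $A,B\in C$, let $S=\coprod_{i\in I}A_i$ be a $\kappa$-small sum in $C$, and let $t:Z\to S$ be a map in $\widehat C$. Put $Z_i=Z\times_SA_i$.*

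- *(a) For every $Y\in\widehat C$, the map $[Y,B^A]\to[Y\times A,B]$ is an equivalence.*
- *(b) If $I$ is finite, the restriction $\rho:[Z,B]\to\prod_i[Z_i,B]$ is an equivalence.*
- *(c) Each $A_i\to S$ is a monomorphism in $\widehat C$.*
- *(d) If $Z$ is good, then each $Z_i$ is good and $\rho$ is an equivalence.*

By (a), good objects are closed under $-\times A$.

*Proof.* (a) This holds for $Y\in C$, and both sides send cosifted limits in $Y$ to colimits.

(b) For $Y\in C_{/S}$, the pullback $Z\times_SY$ is the totalisation of the cobar construction $Z\times S^\bullet\times Y$. Hence, naturally in $Y$,
$$[Z\times_SY,B]\simeq\operatorname*{colim}_{[m]\in\Delta^{op}}[Z\times S^m\times Y,B].\tag{2}$$
By (a), the $m$-th term is $[Z\times S^m,B^Y]$, which sends finite sums in $Y$ to products. Geometric realisation preserves finite products, so the left side does the same. Apply this to $S=\coprod A_i$.

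For the rest of the proof write $A_i'=\coprod_{j\ne i}A_j$ and $Z_i'=Z\times_SA_i'$.

(c) Apply (b) to $A_i\to A_i+A_i'$. It shows that $[A_i,B]\to[A_i\times_SA_i,B]$ is a product projection $X_1\times X_2\to X_1$. The diagonal of $A_i$ gives this map a left inverse. If $X_1$ is empty, the map is an equivalence. Otherwise the left inverse shows that $X_2$ is nonempty, so the map also has a right inverse. As $B$ is arbitrary, $A_i\times_SA_i\to A_i$ is an equivalence.

(d) By (2) and (b) respectively,
$$[Z_i,B]\neq\emptyset\ \Longrightarrow\ [Z\times A_i,B]\ne\emptyset,\tag{3}$$
$$[Z\times A_i,B]\simeq[Z_i\times A_i,B]\times[Z_i'\times A_i,B].\tag{4}$$

First let $B=\prod_lB_l$, and consider the comparison $[Z_i,B]\to\prod_l[Z_i,B_l]$. We may assume its target is nonempty. The comparison for the good object $Z\times A_i$ is an equivalence, and by (3) its target is nonempty. By (4), it is the product of the comparisons for $Z_i\times A_i$ and $Z_i'\times A_i$. Both of these are therefore equivalences. Since $Z_i$ is a retract of $Z_i\times A_i$, its comparison is an equivalence too. So $Z_i$ is good.

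Now let $B$ be arbitrary. We may assume the target of $\rho$ is nonempty. By goodness, (a) and (4), restriction gives
$$[Z\times S,B]\simeq\prod_i[Z\times A_i,B]\simeq\prod_i[Z_i\times A_i,B]\times\prod_i[Z_i'\times A_i,B].$$
By (3), this space has a point $g$. Define $\iota:\prod_i[Z_i,B]\to[Z\times S,B]$ using the last decomposition. Its first component is composition with the projections $Z_i\times A_i\to Z_i$. Its second component is constant, equal to that of $g$.

Let $\sigma$ be $\iota$ followed by restriction along $(\mathrm{id},t):Z\to Z\times S$. On $Z_i$, the map $(\mathrm{id},t)$ factors through a section of $Z_i\times A_i\to Z_i$. Hence $\rho\sigma\simeq\mathrm{id}$.

Since $C$ is distributive, we can define $m:S\times S\times B\times B\to B$ on each summand $A_i\times A_j\times B\times B$. Let it project to the first $B$ when $i=j$ and to the second otherwise. For $u:Z\to B$, consider
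$$Z\times S\to B,\qquad(z,s)\mapsto m\big(t(z),s,u(z),g(z,s)\big).$$
Naturally in $u$, this restricts to $u$ on $Z_i\times A_i$ and to $g$ on $Z_i'\times A_i$. So it is $\iota\rho(u)$. On the diagonal of $S\times S$, the map $m$ projects to the first $B$. Hence $\sigma\rho\simeq\mathrm{id}$. ∎

## 3. An ambient category with names

**Proposition 3.1.** *Let $C$ be a small $\kappa$-bcc ∞-category. There exist a cartesian closed ∞-category $\mathcal E$, a functor $N:C\to\mathcal E$, and maps $V_A\to NA$ for $A\in C$, with the following properties.*

- **(E1)** *$\mathcal E$ is a reflective subcategory of a presheaf ∞-category, closed under $\kappa$-filtered colimits.*
- **(E2)** *$N$ preserves $\kappa$-small products, and $C(1,A)\to\mathcal E(1,NA)$ is an equivalence.*
- **(E3)** *For a $\kappa$-small sum $S=\coprod A_i$, each $NA_i\to NS$ is a monomorphism. For every $P\to NS$ in $\mathcal E$, the map $\coprod_i(P\times_{NS}NA_i)\to P$ is an equivalence.*
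- **(E4)** *$V_A$ is $0$-truncated, and $(-)^{V_A}$ preserves $\kappa$-filtered colimits. The map $N(B^A)\to(NB)^{V_A}$ given by evaluation is an equivalence.*
- **(E5)** *For $n\ge0$, the $n$-truncated objects of $\mathcal E$ are closed under sums, filtered colimits, and tensoring with $n$-truncated spaces.*

*Proof.* **Worlds.** Let $\mathcal W\subset\widehat C$ be the smallest full subcategory containing $C$ and closed under the operations $Z\mapsto Z\times A$ and $Z\mapsto Z_i$ of Lemma 2.1. It is essentially small, and its objects are good.

A *context* is a finite set $\Gamma$ of names, each labelled by an object of $C$. Contexts and label-preserving functions form an ordinary category $R$. Taking the product of the labels gives a functor $|-|:R^{op}\to C$. Formally, it is the right Kan extension from the one-element contexts. It preserves finite products.

Let $\mathcal K$ be the comma ∞-category of *worlds*
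$$w=(Z,\Gamma,\gamma:Z\to|\Gamma|),\qquad Z\in\mathcal W.$$
Its mapping spaces are
$$\mathcal K(w',w)=\widehat C(Z',Z)\times_{[Z',|\Gamma|]}R(\Gamma,\Gamma').\tag{5}$$
Write $y$ for the Yoneda embedding of $\mathcal K$, and define the presheaf $NA$ by $NA(w)=[Z,A]$. The world $(1,\emptyset,\mathrm{id})$ is terminal and every $Z\in\mathcal W$ is good. This gives (E2) for presheaves.

Let $v_A=(A,\{x:A\},\mathrm{id})$, and let $yv_A\to NA$ classify $\mathrm{id}_A$. By (5), $yv_A(w)$ is the *set* of names in $\Gamma$ labelled by $A$. We also have
$$w\times v_A=(Z\times A,\ \Gamma\sqcup\{x:A\},\ \gamma\times\mathrm{id}).$$
Hence $P^{yv_A}(w)=P(w\times v_A)$ for every presheaf $P$. This functor of $P$ preserves colimits of presheaves. By Lemma 2.1(a), $N(B^A)\simeq(NB)^{yv_A}$.

**The localisation.** A *splitting* of $w$ is given by a map $t:Z\to S$ to a $\kappa$-small sum $S=\coprod A_i$. Its parts are the worlds $w_i=(Z_i,\Gamma,\gamma|_{Z_i})$. By (5),
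$$yw_i\simeq yw\times_{NS}NA_i.$$
By Lemma 2.1(c), the maps $NA_i\to NS$, and hence the maps $yw_i\to yw$, are monomorphisms.

Let $\mathcal E$ consist of the presheaves $Y$ for which $Y(w)\to\prod_iY(w_i)$ is an equivalence for every splitting. It is reflective; call the reflector $L$. It satisfies (E1), because $\kappa$-filtered colimits of spaces commute with $\kappa$-small products. It contains each $NA$ by Lemma 2.1(d).

For every presheaf $P$ over $NS$ and every $Y\in\mathcal E$,
$$\mathrm{Map}(P,Y)\simeq\prod_i\mathrm{Map}(P\times_{NS}NA_i,Y).\tag{6}$$
Indeed, this holds for representable $P$ by definition, and colimits of presheaves are stable under pullback. This proves (E3).

Taking $P=yw\times Q$ in (6) shows that $Y^Q\in\mathcal E$ for every presheaf $Q$. Thus $\mathcal E$ is cartesian closed, and $Y^{LQ}\simeq Y^Q$. Put $V_A=L(yv_A)$.

Colimits in $\mathcal E$ are obtained by applying $L$ to colimits of presheaves. So the rest of (E4), and all of (E5), follow from the next claim.

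**Claim: $L$ preserves $n$-truncated objects for $n\ge0$.** The difficulty is that the parts of a splitting need not be disjoint.

Call a world *degenerate* if the two maps $Z\to1\rightrightarrows1+1$ are homotopic. The degenerate worlds form a sieve, and so define a subterminal presheaf $D$. Call a presheaf $Y$ *thin* if $Y\times D$ is subterminal. This means that $Y(w)$ is empty or contractible whenever $w$ is degenerate.

Define
$$\tau P=P\sqcup_{P\times D}\tau_{\le-1}(P\times D).$$
Then $\tau P(w)$ is $\tau_{\le-1}P(w)$ at degenerate worlds and $P(w)$ at the others. So $\tau P$ is thin, and $\tau$ preserves $n$-truncated objects. If $Y$ is thin, the pushout gives $\mathrm{Map}(\tau P,Y)\simeq\mathrm{Map}(P,Y)$.

Every $Y\in\mathcal E$ is thin. To see this, split a degenerate $w$ along the first map $Z\to1+1$. Both monomorphisms $Z_i\to Z$ have sections, so both are equivalences. Hence the diagonal of $Y(w)$ is an equivalence.

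Given a splitting, let $U\subset yw$ be the union of the $yw_i$. A world mapping over $w$ to two different parts $w_i,w_j$ is degenerate: compose $t$ with a map $S\to1+1$ separating $A_i$ from $A_j$. So $\coprod_i yw_i\to U$ is an equivalence at nondegenerate worlds. It is also surjective on components at every world. Therefore $\tau$ inverts it.

It follows that $Y\in\mathcal E$ if and only if $Y$ is thin and satisfies descent for all the sieves $U$. These sieves are stable under pullback. Descent for them is thus equivalent to being a sheaf for the topology they generate [Hoy, Cor. C.2].

Let $a$ be sheafification for that topology. It is left exact, so $a\tau P\times aD\simeq a(\tau P\times D)$ is subterminal. Since $aD(w)$ is nonempty for degenerate $w$, the sheaf $a\tau P$ is thin. Hence $L=a\tau$. Both $a$ and $\tau$ preserve $n$-truncated objects. ∎

## 4. Proof of Theorem A

Put $F=F_\kappa(\mathbb B)$, and apply Proposition 3.1 to $C=F$. Let $T$ be the set of well-founded formal types
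$$A::=b\ \mid\ \textstyle\prod_{i\in I}A_i\ \mid\ \coprod_{i\in I}A_i\ \mid\ A\Rightarrow B,$$
where $b$ is an object of $\mathbb B$ and $I$ is an ordinal below $\kappa$. Choose interpretations of the types in $F$ recursively, and use the same letter for a type and its interpretation.

The types span a full $\kappa$-bcc subcategory containing the generators. By freeness, every object of $F$ is equivalent to a type. Since $F(A,B)\simeq F(1,A\Rightarrow B)$, it suffices to prove that $F(1,A)$ is $n$-truncated for each type $A$.

### Step 1. Truncated objects of neutral and normal forms

Consider families $U=(U_A\to NA)_{A\in T}$ in $\mathcal E$. Call a family $n$-truncated if every *object* $U_A$ is $n$-truncated. No condition is placed on the maps.

Take the left Kan extension of $(U_b)_b$ from the set of objects of $\mathbb B$ to $\mathbb B$. This is a functor
$$\overline U:\mathbb B\to\mathcal E,\qquad\overline U(c)=\coprod_b\mathbb B(b,c)\otimes U_b.$$
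It comes with a natural map $\overline U\to N|_{\mathbb B}$ and with units $U_b\to\overline U(b)$ over $Nb$.

Define a family $\nu(U)$ by recursion on types:
$$\nu(U)_b=\overline U(b),\qquad\nu(U)_{\prod A_i}=\prod_i\nu(U)_{A_i},$$
$$\nu(U)_{\coprod A_i}=\coprod_i\nu(U)_{A_i},\qquad\nu(U)_{A\Rightarrow B}=\big(\nu(U)_B\big)^{V_A}.$$
In the last three cases, the map to $N$ of the type comes from (E2), from the injections, and from (E4), respectively.

Define $\Phi(U)_A$ to be the sum of the following objects over $NA$:

1. $V_A$;
2. $U_{B\Rightarrow A}\times\nu(U)_B$ for each type $B$, mapping to $NA$ by evaluation;
3. $U_P$ for each type $P=\prod A_i$ and each $i$ with $A_i=A$, mapping by projection;
4. $U_S\times_{NS}NA_i$ for each type $S=\coprod A_i$ and each $i$ with $A_i=A$.

The functors $\nu$ and $\Phi$ preserve $\kappa$-filtered colimits, by (E1) and (E4). They also preserve $n$-truncated families. For this, use (E4), (E5), the hypothesis on $\mathbb B$, and the closure of truncated objects under products and exponentials. The object in item 4 is $n$-truncated because, by (E3), it is a subobject of $U_S$.

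Following Adámek, build a chain of coalgebras $c_\alpha:U^\alpha\to\Phi U^\alpha$ for $\alpha\le\kappa$. Start with the initial family. At a successor take $(\Phi U^\alpha,\Phi c_\alpha)$, with transition map $c_\alpha$. At a limit take the colimit. Every $U^\alpha$ is $n$-truncated, by (E5).

The arrow $c_\kappa$ is the colimit of the arrows $c_\alpha$ for $\alpha<\kappa$, computed pointwise in presheaves. Each transition $c_\alpha\to c_{\alpha+1}$ factors through the identity arrow of $\Phi U^\alpha$. So $c_\kappa$ is pointwise bijective on components and on homotopy groups, and is an equivalence.

Put $\mathrm{Ne}=U^\kappa$ and $\mathrm{Nf}=\nu(\mathrm{Ne})$. **Each $\mathrm{Nf}_A$ is $n$-truncated.** The inverse of $c_\kappa$ supplies the following maps, each lying over $N$ of the type of its target:
$$\mathsf{var}:V_A\to\mathrm{Ne}_A,\qquad\mathsf{app}:\mathrm{Ne}_{A\Rightarrow B}\times\mathrm{Nf}_A\to\mathrm{Ne}_B,$$
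$$\mathsf{pr}_i:\mathrm{Ne}_{\prod A_j}\to\mathrm{Ne}_{A_i},\qquad\mathsf{out}_i:\mathrm{Ne}_S\times_{NS}NA_i\to\mathrm{Ne}_{A_i}.$$

### Step 2. Gluing

Let $\mathcal G$ be the comma ∞-category of triples $(P,A,P\to NA)$ with $P\in\mathcal E$ and $A\in F$. The fibre of
$$\mathcal G\big((P,A),(Q,B)\big)\to F(A,B)$$
over $f$ is the space of maps $P\to Q$ over $NB$, where $P$ maps to $NB$ through $Nf$.

Comparing these fibres shows that $\mathcal G$ is $\kappa$-bcc and that $\mathcal G\to F$ preserves the structure. The product is $\prod P_i$ over $N(\prod A_i)$. The sum is $\coprod P_i$ over $N(\coprod A_i)$. The exponential is
$$Q^P\times_{(NB)^P}N(B^A)\quad\text{over }N(B^A).\tag{7}$$
Indeed, for $X$ over $N(B^A)$, a map from $X$ to (7) over $N(B^A)$ is the same as a map $X\times P\to Q$ lying over evaluation.

The map $\overline{\mathrm{Ne}}\to N|_{\mathbb B}$ lifts $\mathbb B\to F$ to $\mathcal G$. The lift lands in a small full $\kappa$-bcc subcategory, so by freeness it extends to a $\kappa$-bcc section $F\to\mathcal G$. Write this section as a functor $G:F\to\mathcal E$ with a natural transformation $\theta:G\to N$.

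We have $Gb\simeq\mathrm{Nf}_b$ over $Nb$. At a compound type $A$, the object $GA$ over $NA$ is given by the formulas above.

### Step 3. Reflection and reification

By recursion on $A$ we construct maps over $NA$,
$$\mathrm{Ne}_A\xrightarrow{\ u_A\ }GA\xrightarrow{\ q_A\ }\mathrm{Nf}_A.$$
No naturality in $A$ is required.

*Base types.* Let $u_b$ be the unit of the Kan extension, and let $q_b$ be the identity.

*Products.* Let $u$ have components $u_{A_i}\circ\mathsf{pr}_i$, and let $q=\prod q_{A_i}$.

*Sums.* For $S=\coprod A_i$, let $q_S=\coprod q_{A_i}$. Using (E3), let $u_S$ be
$$\mathrm{Ne}_S\simeq\coprod_i(\mathrm{Ne}_S\times_{NS}NA_i)\xrightarrow{\coprod\mathsf{out}_i}\coprod_i\mathrm{Ne}_{A_i}\xrightarrow{\coprod u_{A_i}}\coprod_iGA_i.$$

*Functions.* The composite
$$\mathrm{Ne}_{A\Rightarrow B}\times GA\xrightarrow{1\times q_A}\mathrm{Ne}_{A\Rightarrow B}\times\mathrm{Nf}_A\xrightarrow{\mathsf{app}}\mathrm{Ne}_B\xrightarrow{u_B}GB$$
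lies over evaluation. By (7), it defines $u_{A\Rightarrow B}$. The composite
$$G(A\Rightarrow B)\times V_A\xrightarrow{1\times(u_A\circ\,\mathsf{var})}G(A\Rightarrow B)\times GA\to GB\xrightarrow{q_B}\mathrm{Nf}_B$$
lies over the evaluation $N(A\Rightarrow B)\times V_A\to NB$. Its transpose therefore lies over the equivalence in (E4), and defines $q_{A\Rightarrow B}$.

### Step 4. The retraction

The object $G1$ is terminal. Consider
$$F(1,A)\xrightarrow{G}\mathcal E(1,GA)\xrightarrow{q_A}\mathcal E(1,\mathrm{Nf}_A)\to\mathcal E(1,NA).$$
Since $q_A$ lies over $NA$ and $\theta$ is natural, this composite is the map induced by $N$. By (E2), it is an equivalence. So $F(1,A)$ is a retract of the $n$-truncated space $\mathcal E(1,\mathrm{Nf}_A)$, and is itself $n$-truncated. ∎

Omitting sums and splittings throughout proves the same theorem for cartesian closed ∞-categories.

## 5. Strictification

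From now on $\kappa=\omega$, $\mathbb B$ is a set, and $\Lambda=\Lambda(\mathbb B)$.

Let $\mathcal A_{\mathbb B}$ be the ∞-category of bcc ∞-categories under $\mathbb B$ in which every object is equivalent to a type over $\mathbb B$. By (1), this is the ∞-category of essentially surjective bcc functors $f:\Lambda\to C$. It is a full subcategory of $(\mathrm{Cat}_\infty)_{\Lambda/}$, because every product, sum and exponential in $C$ is equivalent to the image of one in $\Lambda$.

**Proposition 5.1.** *The functor*
$$\Psi:\mathcal A_{\mathbb B}\to\mathrm{Fun}^\times(\Lambda,\mathcal S),\qquad\Psi(C)=C(1,f-),$$
*is an equivalence.*

*Proof.* **$\Psi$ is conservative,** because $C(fA,fB)\simeq\Psi(C)(A\Rightarrow B)$.

**$\mathcal A_{\mathbb B}$ has sifted colimits, and $\Psi$ preserves them.** By the main theorem of [AF], essentially surjective functors from a fixed set $T$ to ∞-categories correspond to Segal spaces with space of objects $T$. Sifted colimits of spaces commute with finite products. So sifted colimits of these Segal spaces are computed on each mapping space separately. Take $T=\operatorname{ob}\Lambda$; the same then holds under $\Lambda$.

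The condition that $f$ be bcc says that certain natural maps between finite products of mapping spaces are equivalences. It is therefore stable under sifted colimits.

**Adjoining an element.** We adapt Lambek's functional completeness [LS]. Let $C$ have finite products and let $Z\in C$. Write $C[Z]\subset C_{/Z}$ for the full subcategory of product projections. There is a functor $p:C\to C[Z]$ given by $A\mapsto Z\times A$. The diagonal gives a point $x:1\to pZ$.

For a type $\Gamma$, the ordinary category $\Lambda[\Gamma]$ lies in $\mathcal A_{\mathbb B}$, and $\Psi(\Lambda[\Gamma])=\Lambda(\Gamma,-)$. We claim that for every bcc functor $f:\Lambda\to C$, evaluation at $x$ is an equivalence
$$\mathrm{Map}_{\Lambda/}(\Lambda[\Gamma],C)\to C(1,f\Gamma).\tag{8}$$

Given $\gamma:1\to f\Gamma$, let $e(f,\gamma)$ be the composite
$$\Lambda[\Gamma]\to C[f\Gamma]\xrightarrow{\gamma^*}C.$$
It lies under $\Lambda$ and sends $x$ to $\gamma$. A functor $g$ preserving finite products also preserves pullbacks of projections. Hence $g\circ e(f,\gamma)\simeq e(gf,g\gamma)$ under $\Lambda$. A direct calculation in ordinary categories gives $e(p,x)\cong\mathrm{id}$.

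Every $g:\Lambda[\Gamma]\to C$ under $\Lambda$ preserves finite products, and so satisfies
$$g\simeq g\circ e(p,x)\simeq e(f,gx).$$
Thus (8) is bijective on components. Apply this to $\Lambda\to C\to\mathrm{Fun}(K,C)$ for each space $K$. It shows that (8) is bijective on homotopy classes of maps from every $K$. So (8) is an equivalence.

**Conclusion.** Let $\mathcal A'$ consist of those $C'$ for which $\mathrm{Map}(C',C)\to\mathrm{Map}(\Psi C',\Psi C)$ is an equivalence for all $C\in\mathcal A_{\mathbb B}$. It contains each $\Lambda[\Gamma]$ by (8), and it is closed under sifted colimits.

The functor $\Psi$ is fully faithful on $\mathcal A'$. Its image contains the corepresentables and is closed under sifted colimits, so it is all of $\mathrm{Fun}^\times(\Lambda,\mathcal S)$. Hence every $C$ receives a map from an object of $\mathcal A'$ that $\Psi$ inverts. Conservativity gives $\mathcal A'=\mathcal A_{\mathbb B}$. ∎

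**Corollary 5.2.** *Let $\Sigma$ be a set of constants $c:A_c\to B_c$ between types over $\mathbb B$. The ordinary syntactic category $\Lambda(\mathbb B,\Sigma)$ is the free bcc ∞-category on this signature.*

*Proof.* Each term and each derivation uses finitely many constants, and these may be treated as variables. So $\Psi(\Lambda(\mathbb B,\Sigma))$ is the filtered colimit, over finite $\Sigma_0\subset\Sigma$, of the functors
$$\Lambda\Big(\prod_{c\in\Sigma_0}(A_c\Rightarrow B_c),-\Big).$$
This is the coproduct in $\mathrm{Fun}^\times(\Lambda,\mathcal S)$ of the $\Lambda(A_c\Rightarrow B_c,-)$. Given a bcc functor $f:\Lambda\to C$, apply Proposition 5.1 to its essential image. The space of extensions of $f$ is then $\prod_cC(fA_c,fB_c)$. ∎

### Proof of Theorem B

We use three known results.

- **(R)** Let $\Lambda$ be a small ordinary category with finite products. The functors $\Lambda\to\mathrm{sSet}$ preserving finite products form a simplicial model category, with pointwise weak equivalences and fibrations. It presents $\mathrm{Fun}^\times(\Lambda,\mathcal S)$. This is due to Badzioch and Bergner; see [HTT, §5.5.9].
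- **(L1)** Suppose each fibre of a cartesian fibration has a class of weak equivalences, and transport preserves these classes. Localising the total category at them gives the cartesian fibration whose fibres are the localised fibres [Hin, §2.1].
- **(L2)** Let $p:\mathcal Q\to\mathcal D$ be a functor. Suppose that every $[m]\to\mathcal D$ has a weakly contractible ∞-category of lifts. Then $p$ is the localisation at the arrows it inverts. This is the Key Lemma of [Hin]. For ∞-categories it follows from [MG, Thm. 3.8], since the hypothesis identifies the two Rezk nerves levelwise.

Define $\mathfrak N:\mathbf S\to\mathrm{BCC}$ by applying $\mathrm{Ex}^\infty$ to mapping spaces and then taking the coherent nerve. As $\mathrm{Ex}^\infty$ preserves finite products, the first step produces a locally Kan object of $\mathbf S$. Its strict universal properties give the ∞-categorical ones.

**Fixed base types.** Let $\mathbf S_{\mathbb B}$ consist of those $D\in\mathbf S$ whose objects are the types over $\mathbb B$, with structure given by the type constructors. Its morphisms are the identity on objects.

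Each such $D$ receives a unique strict functor from $\Lambda$ fixing $\mathbb B$. The assignment $D\mapsto D(1,-)$ identifies $\mathbf S_{\mathbb B}$ with the model category in (R). The inverse sends $M$ to the simplicial category with mapping spaces $M(A\Rightarrow B)$, where composition is $M$ applied to the composition term. Its structure is strict because $M$ preserves finite products and isomorphisms, such as
$$(A+A')\Rightarrow B\ \cong\ (A\Rightarrow B)\times(A'\Rightarrow B).$$
We have $\Psi\mathfrak ND\simeq D(1,-)$ naturally. By (R) and Proposition 5.1, $\mathbf S_{\mathbb B}\to\mathcal A_{\mathbb B}$ is the localisation at the weak equivalences.

**Varying base types.** Let $\mathbf Q$ be the category of pairs $(\mathbb B,D\in\mathbf S_{\mathbb B})$. Let $\mathcal Q$ be the ∞-category of pairs $(\mathbb B,C\in\mathcal A_{\mathbb B})$. In both, a morphism is a function on base types together with a compatible structure-preserving functor.

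Both are cartesian fibrations over $\mathrm{Set}$. Their cartesian arrows are those whose functor is fully faithful, and $\mathfrak N$ preserves these. By (L1), $\mathbf Q\to\mathcal Q$ is a localisation.

Moreover, every arrow of $\mathcal Q$ is equivalent to the image of an arrow of $\mathbf Q$. Indeed, represent its source by a cofibrant object and its target by a fibrant one, and note that transport preserves fibrant objects.

**Forgetting base types.** A lift to $\mathcal Q$ of a chain $C_0\to\dots\to C_m$ in $\mathrm{BCC}$ is a compatible chain of generating sets $\mathbb B_0\to\dots\to\mathbb B_m$. Lifts exist: choose a generating set $\mathbb B'_k$ for each $C_k$, and put $\mathbb B_k=\coprod_{l\le k}\mathbb B'_l$. The ∞-category of lifts has binary coproducts, given by disjoint union. So it is weakly contractible.

By (L2), $\mathcal Q\to\mathrm{BCC}$ is a localisation. Since every arrow of $\mathcal Q$ lifts to $\mathbf Q$, the composite $\mathbf Q\to\mathrm{BCC}$ is the localisation at the arrows it inverts. These are the Dwyer–Kan equivalences.

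Finally, for $D\in\mathbf S$, let $D^\sharp$ have as objects the types over $\operatorname{ob}D$. Its mapping spaces are those of their interpretations in $D$. Then $D\mapsto(\operatorname{ob}D,D^\sharp)$ is a functor $\mathbf S\to\mathbf Q$. There are natural Dwyer–Kan equivalences
$$D^\sharp\to D\ \text{ in }\mathbf S,\qquad(\mathbb B,D)\to(\operatorname{ob}D,D^\sharp)\ \text{ in }\mathbf Q.$$
Hence the forgetful functor $\mathbf Q\to\mathbf S$ induces an equivalence of localisations. ∎

## 6. Proof of Theorem C

The *core* of a bicategory keeps all the 1-cells and the invertible 2-cells. Through the Duskin nerve, it is an ∞-category with $1$-truncated mapping spaces. Functors between such ∞-categories correspond to pseudofunctors. The core of a bicartesian closed bicategory is bcc, with the same universal arrows.

**(1)** Let $\mathcal F$ be free on $\mathbb B$ in the strict sense of [Sav]. Thus any interpretation of $\mathbb B$ in a bicategory with chosen bicartesian closed structure extends to a unique strict structure-preserving pseudofunctor. Applying this to the core of $\mathcal F$ shows that all its 2-cells are invertible.

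Freeness gives $q:\mathcal F\to\Lambda$. Equation (1) gives a bcc pseudofunctor $f:\Lambda\to\mathcal F$ with $fq(b)\simeq b$ for $b\in\mathbb B$.

Let $\mathcal P$ be the bicategory of triples $(X,Y,e:fqX\simeq Y)$. It is a pullback in $\mathrm{BCC}$, so it is bcc. The projection $\mathcal P\to\mathcal F\times\mathcal F$ preserves the structure, and it lifts equivalences and invertible 2-cells. We may therefore choose the structure of $\mathcal P$ so that both projections are strict.

Freeness now gives $\mathcal F\to\mathcal P$, and by uniqueness both its projections are the identity. This is a pseudonatural equivalence $fq\simeq\mathrm{id}$. Hence $q$ is locally faithful, and $qs=qt$ implies $s\cong t$. Since $\Lambda$ has only identity 2-cells, both assertions follow.

**(2)** Let $\mathcal B$ be a small bicartesian closed bicategory. Take its objects as base types. For each pair of types, take every 1-cell between their interpretations as a constant. Corollary 5.2 gives a structure-preserving pseudofunctor
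$$f:\Lambda(\mathbb B,\Sigma)\to\mathcal B$$
that is surjective on objects up to equivalence and on 1-cells up to isomorphism.

We now use Power's factorisation [Pow2]. Let $\mathcal B'$ have the objects and 1-cells of $\Lambda(\mathbb B,\Sigma)$. A 2-cell $s\Rightarrow t$ is a 2-cell $fs\Rightarrow ft$ of $\mathcal B$. Define horizontal composition by conjugating with the composition constraints of $f$. The pseudofunctor axioms make $\mathcal B'$ a 2-category, and $\mathcal B'\to\mathcal B$ is a biequivalence.

Consider the comparison functors of hom-categories for products, sums and exponentials in $\mathcal B'$. They are equivalences, because they are so in $\mathcal B$. They are bijective on objects, because $\Lambda(\mathbb B,\Sigma)$ is bcc. Hence they are isomorphisms. ∎

## 7. Where coherence stops

The following elementary observation shows that Theorem A does not extend to finite limits or finite colimits.

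**Proposition 7.1.** *Every finite CW complex $K$ is a homotopy retract of a mapping space in the free bcc ∞-category with pullbacks on one object $X$. The same holds for the free locally cartesian closed ∞-category on $X$, and for the free bcc ∞-category with pushouts.*

*Proof.* In the first two cases the cotensor $X^K$ exists. Interpret $X$ as the space $K$. Then
$$K\to\mathrm{Map}(X^K,X)\to\mathcal S(K^K,K)\xrightarrow{\mathrm{ev}_{\mathrm{id}}}K$$
is the identity. In the third case the tensor $K\otimes1$ exists, and $K\to\mathrm{Map}(1,K\otimes1)\to\mathcal S(1,K)$ is the identity. ∎

Taking $K=S^1$ and interpreting in groupoids shows that the analogue of Theorem C(1) is false for locally cartesian closed bicategories.

On the positive side, $\coprod_\omega1$ is a natural numbers object in the ordinary category $F_{\omega_1}(\mathbb B)$. So Gödel's System T, with sums and the uniqueness rule for recursion, has a coherent interpretation in every cartesian closed ∞-category with countable products and sums. We do not settle the finitary question of whether the free cartesian closed ∞-category with a natural numbers object on a set is an ordinary category.
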